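\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[a4paper,margin=1.2in]{geometry}

\newcommand{\ZFC}{{\sf ZFC}}
\newcommand{\Pow}{\mathcal P}
\newcommand{\wfG}{\mathit{wfG}}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{enuma}{\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]}{\end{enumerate}}
\newenvironment{enumn}{\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]}{\end{enumerate}}

\begin{document}

\title{Ramsey-like cardinals from a single model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Holy and Schlicht that characterizes the $\alpha$-Ramsey cardinals by filter games and by elementary embeddings. One L\"owenheim--Skolem argument replaces the auxiliary results of the original proof. It also shows that a single elementary submodel of $H((2^\kappa)^+)$ suffices to witness that $\kappa$ is $\alpha$-Ramsey, even when $\alpha=\omega$. We use this to prove directly, without a case distinction on $0^\sharp$, that $\omega$-Ramsey cardinals are downwards absolute to $L$.
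\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many large cardinals $\kappa$ below a measurable can be described by filters that measure the subsets of $\kappa$ in a small model of set theory. For Ramsey cardinals, such a description goes back to William Mitchell \cite{Mit79}. Victoria Gitman \cite{Git11} made it explicit, and obtained stronger notions by asking more of the models. Peter Holy and Philipp Schlicht \cite{HS18} then introduced the $\alpha$-Ramsey cardinals, for which the models are elementary in large $H(\theta)$ and closed under ${<}\alpha$-sequences. Their main theorem \cite[Theorems 5.5 and 5.6, Corollary 5.8]{HS18} says that several variants of this definition agree, and that they hold exactly when the first player, the \emph{challenger}, has no winning strategy in certain filter games of length $\alpha$. This result underlies the work of Nielsen and Welch \cite{NW19}, and has analogues for other Ramsey-like cardinals \cite{HL21,GS23}.

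In this paper, we give a simpler proof of that theorem. Holy and Schlicht defeat a strategy of the challenger by making it an \emph{element} of a small model. To arrange this, they pass to a restricted game, translate strategies between different $\theta$, and show by a least counterexample argument that the models can be made to contain arbitrary sets \cite[Lemmas 3.2 and 3.3, Theorem 5.5]{HS18}. A further pass through the games shows that one large $\theta$ suffices, provided that $\alpha$ is uncountable \cite[Lemma 5.9]{HS18}.

We only ask that the model be \emph{closed} under the strategy, and we show that one suitable model $M\prec H((2^\kappa)^+)$ already yields suitable models closed under any given function on any $H(\theta)$. The reason is that a counterexample could be shrunk to size $2^\kappa$. Then $M$ would contain a counterexample, and intersecting it with $M$ would refute it. With this, the theorem becomes one cycle of implications, which includes the case $\alpha=\omega$. The two basic constructions, of a run from a model and of a model from a run, remain those of \cite{HS18}, but no result of that paper is used in our proofs.

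Section \ref{models} recalls the definitions and some textbook facts about ultrapowers. The proof of the theorem consists of two lemmas on games in Section \ref{games} and of the L\"owenheim--Skolem argument in Section \ref{main}. In Sections \ref{strict} and \ref{L}, we deduce two further results of \cite{HS18}, the strictness of the hierarchy and the absoluteness of $\omega$-Ramsey cardinals to $L$. Section \ref{final} contains some remarks on the role of $\theta$.

\section{Models and filters}\label{models}

In this section, we fix our terminology, which follows \cite{HS18}. Throughout, $\kappa$ is a regular uncountable cardinal, $\alpha\le\kappa$ is an infinite regular cardinal, and $\theta$ and $\nu$ are regular cardinals above $\kappa$.

\begin{definition}\quad
\begin{enuma}
\item A \emph{weak $\kappa$-model} is a possibly non-transitive $\in$-model $M$ of $\ZFC^-$ with $|M|=\kappa$ and $\kappa+1\subseteq M$. If it is closed under ${<}\kappa$-sequences, we call it a \emph{$\kappa$-model}.
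\item A \emph{filter} is a family $U\subseteq\Pow(\kappa)$, any finitely many members of which have an intersection of size $\kappa$. It \emph{measures} $M$ if it contains $X$ or $\kappa\setminus X$ for each $X\in\Pow(\kappa)\cap M$. It is \emph{$M$-normal} if it also contains the diagonal intersection of each $\kappa$-sequence of its members that belongs to $M$.
\item An $M$-normal filter $U$ is \emph{weakly amenable} if $U\cap A\in M$ whenever $A\in M$ has size at most $\kappa$ in $M$. It is \emph{good} for $M$ if, in addition, the ultrapower of $M$ by $U$ is well-founded.
\item An elementary embedding $j\colon M\to N$ with critical point $\kappa$, where $N$ is transitive, is \emph{$\kappa$-powerset preserving} if $\Pow(\kappa)\cap M=\Pow(\kappa)\cap N$.
\end{enuma}
\end{definition}

All our weak $\kappa$-models $M$ will be elementary submodels of transitive sets. Hence any $A\in M$ of size at most $\kappa$ in $M$ is a subset of $M$. The next two statements are standard (see \cite[Section 19]{Kan}). We include their proofs because our models need not be transitive.

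\begin{observation}\label{basic}
Let $M$ and $M'$ be weak $\kappa$-models, and let $U$ be an $M$-normal filter.
\begin{enumn}
\item If $M'\subseteq M$, then $U\cap M'$ is $M'$-normal, and the ultrapower of $M'$ is well-founded if that of $M$ is.
\item If $M'$ and $M$ have the same subsets of $\kappa$, then $U$ is $M'$-normal, and it is weakly amenable for $M'$ if it is so for $M$.
\item If $M$ is closed under $\omega$-sequences, then its ultrapower by $U$ is well-founded.
\end{enumn}
\end{observation}
\begin{proof}
The ultrapower of $M$ is ill-founded just if there are functions $g_n\in M$ on $\kappa$ such that $Y_n=\{\xi<\kappa\mid g_{n+1}(\xi)\in g_n(\xi)\}\in U$ for all $n<\omega$. This makes (1) clear. In (3), we would have $\langle Y_n\mid n<\omega\rangle\in M$, so the $Y_n$ would have a common element by $M$-normality, which is impossible. For (2), note that weak amenability says that $\{\xi<\kappa\mid X_\xi\in U\}\in M$ for every sequence $\langle X_\xi\mid\xi<\kappa\rangle\in M$ of subsets of $\kappa$, and that such sequences are coded by subsets of $\kappa$.
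\end{proof}

\begin{lemma}\label{embeddings}
Let $M\prec H(\theta)$ be a weak $\kappa$-model.
\begin{enumn}
\item If $N$ is transitive and $j\colon M\to N$ is elementary with critical point $\kappa$, then $U_j=\{X\in\Pow(\kappa)\cap M\mid\kappa\in j(X)\}$ is an $M$-normal filter with a well-founded ultrapower. If $j$ is $\kappa$-powerset preserving, then $U_j$ is good.
\item If $U$ is good for $M$, then its ultrapower map $j\colon M\to N$ is $\kappa$-powerset preserving, and $\kappa$ is inaccessible.
\end{enumn}
\end{lemma}
\begin{proof}
(1) If $\vec X=\langle X_\xi\mid\xi<\kappa\rangle\in M$ is a sequence of subsets of $\kappa$, then $j(\vec X)(\xi)=j(X_\xi)$ for $\xi<\kappa$. This shows that the filter $U_j$ is $M$-normal, and that $\{\xi<\kappa\mid X_\xi\in U_j\}\in N$. The latter gives weak amenability if $j$ is $\kappa$-powerset preserving. The ultrapower embeds into $N$ by $[g]\mapsto j(g)(\kappa)$.

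(2) By $M$-normality, $j$ has critical point $\kappa=[\mathrm{id}]$. Each $X\in\Pow(\kappa)\cap M$ equals $j(X)\cap\kappa\in N$. Conversely, each $[g]\subseteq\kappa$ equals $\{\xi<\kappa\mid\{\eta<\kappa\mid\xi\in g(\eta)\}\in U\}\in M$. If $\mu<\kappa\le2^\mu$, take an injection $h\colon\kappa\to\Pow(\mu)$ in $M$. Then $x=j(h)(\kappa)\in M$ and $j(x)=x$. By elementarity, $x=h(\xi)$ for some $\xi<\kappa$. Thus $j(h)(\xi)=j(h)(\kappa)$, although $j(h)$ is injective.
\end{proof}

\begin{definition}
An \emph{$\alpha$-witness} is a weak $\kappa$-model that is closed under ${<}\alpha$-sequences and has a good filter. We say that $\kappa$ is \emph{$\alpha$-Ramsey} if there are arbitrarily large $\theta$ such that each subset of $\kappa$ belongs to an $\alpha$-witness $M\prec H(\theta)$.
\end{definition}

The original definition \cite[Definition 5.1]{HS18} has a $\kappa$-powerset preserving embedding in place of the good filter. By Lemma \ref{embeddings}, this makes no difference, here or in any statement below about witnesses $M\prec H(\theta)$.

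\section{Filter games}\label{games}

In this section, we assume that $\kappa^{<\kappa}=\kappa$. We recall the games of \cite[Definitions 3.1 and 5.7]{HS18}, and show how to pass between witnesses and runs.

\begin{definition}
Let $\gamma\le\kappa$ be an infinite cardinal. The game $G^\theta_\gamma(\kappa)$ has rounds $\beta<\gamma$, each consisting of two moves.
\begin{enuma}
\item The \emph{challenger} picks a $\kappa$-model $M_\beta\prec H(\theta)$ that includes all earlier models and has $\langle M_\xi\mid\xi<\beta\rangle$ and $\langle F_\xi\cap M_\xi\mid\xi<\beta\rangle$ as elements.
\item The \emph{judge} replies with a filter $F_\beta$ that includes all earlier filters and measures $M_\beta$.
\end{enuma}
Write $M_\gamma$ and $F_\gamma$ for the unions of the models and of the filters. The judge wins just if $F_\gamma$ is $M_\gamma$-normal. In the game $\wfG^\theta_\gamma(\kappa)$, she must also make the ultrapower of $M_\gamma$ by $F_\gamma$ well-founded. We say that $\kappa$ has the \emph{$\gamma$-filter property} if for every $\theta$, the challenger has no winning strategy in $G^\theta_\gamma(\kappa)$. The \emph{well-founded $\gamma$-filter property} is defined in the same way from $\wfG^\theta_\gamma(\kappa)$.
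\end{definition}

Since $\alpha$ is regular, the final model of a run of length $\alpha$ is closed under ${<}\alpha$-sequences. So for $\alpha>\omega$, the games $G^\theta_\alpha(\kappa)$ and $\wfG^\theta_\alpha(\kappa)$ are the same by Observation \ref{basic}(3), and we may work with the second one in all cases.

\begin{lemma}\label{play}
Let $\sigma$ be a strategy for the challenger in $\wfG^\theta_\alpha(\kappa)$. If some $\alpha$-witness $M\prec H(\theta)$ is closed under $\sigma$, then $\sigma$ is not a winning strategy.
\end{lemma}
\begin{proof}
Let $U$ be good for $M$, and let the judge play $F_\beta=U\cap M_\beta$ against $\sigma$. We check by induction that all moves are elements of $M$. If this holds before round $\beta$, then the current position is in $M$, by closure under ${<}\alpha$-sequences. Hence $M_\beta\in M$. As $M_\beta$ has size $\kappa$, we have $M_\beta\subseteq M$, so that $F_\beta$ is a legal move, and $F_\beta\in M$ by weak amenability. In the end, $M_\alpha\subseteq M$ and $F_\alpha=U\cap M_\alpha$, so the judge wins by Observation \ref{basic}(1).
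\end{proof}

\begin{lemma}\label{union}
Suppose that the challenger has no winning strategy in $\wfG^\nu_\alpha(\kappa)$, where $\nu>2^\kappa$ if $\alpha=\omega$. Then there is an $\alpha$-witness $N\prec H(\theta)$ for some $\theta>2^\kappa$.
\end{lemma}
\begin{proof}
If $\alpha=\omega$, let $\theta=\nu$. Otherwise, take $\theta$ with $H(\nu)\in H(\theta)$. In both cases, $\theta>2^\kappa$. In round $\beta$, let the challenger use a fixed well-order to choose a $\kappa$-model $N_\beta\prec H(\theta)$ whose elements include $N_\xi$, $M_\xi$ and $F_\xi\cap M_\xi$ for all $\xi<\beta$, and also $H(\nu)$ if $\nu<\theta$. Let him play $M_\beta=N_\beta\cap H(\nu)$. This is a $\kappa$-model that is elementary in $H(\nu)$, and its closure under ${<}\kappa$-sequences makes it a legal move.

Take a run in which the judge beats this strategy. Then $N=\bigcup_{\beta<\alpha}N_\beta\prec H(\theta)$ is a weak $\kappa$-model that is closed under ${<}\alpha$-sequences. It has the same subsets of $\kappa$ as $M_\alpha$, so $F_\alpha$ is $N$-normal. Any $A\in N$ of size at most $\kappa$ is an element and a subset of some $N_\beta$. Since $F_\beta$ already measures $N_\beta$, we get
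\[F_\alpha\cap A=(F_\beta\cap M_\beta)\cap A\in N_{\beta+1}.\]
Thus $F_\alpha$ is weakly amenable for $N$. The ultrapower of $N$ is well-founded by Observation \ref{basic}(3) if $\alpha>\omega$, and by the winning condition if $\alpha=\omega$, for then $N=M_\alpha$.
\end{proof}

\section{The characterization of $\alpha$-Ramsey cardinals}\label{main}

We now show that one witness gives rise to stationarily many, in every $H(\nu)$. The closest earlier argument is the one by least counterexample in \cite[Theorem 5.5]{HS18}, which needs witnesses for arbitrarily large $\theta$. Reflecting a counterexample into an elementary submodel is also familiar from the theory of proper forcing \cite[Chapter III]{She98}, and the link between strategies and closure under functions goes back to Kueker \cite{Kue77}.

\begin{lemma}\label{reflection}
Suppose that there is an $\alpha$-witness $M\prec H(\theta)$ for some $\theta>2^\kappa$. Then for every $\nu$ and every $f\colon H(\nu)\to H(\nu)$, some $\alpha$-witness $M'\prec H(\nu)$ is closed under $f$.
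\end{lemma}
\begin{proof}
Call $(B,g)$ an \emph{obstruction} if $B\supseteq H(\kappa^+)$ is a transitive model of $\ZFC^-$ that is closed under $\kappa$-sequences, $g\colon B\to B$, and no $\alpha$-witness $M'\prec B$ is closed under $g$. Suppose for a contradiction that $(H(\nu),f)$ is an obstruction.

Since $|H(\kappa^+)|=2^\kappa=(2^\kappa)^\kappa$, there is an elementary substructure $X\supseteq H(\kappa^+)$ of $\langle H(\nu),\in,f\rangle$ of size $2^\kappa$ that is closed under $\kappa$-sequences. Its transitive collapse is again an obstruction. Indeed, the collapsing map $\pi$ fixes $H(\kappa^+)$ pointwise, and satisfies $\pi(s)=\pi\circ s$ for sequences $s\in X$ of length at most $\kappa$. So it preserves closure under such sequences, and $\pi^{-1}$ carries $\alpha$-witnesses to $\alpha$-witnesses with the same good filters.

Thus $H(\theta)$ contains an obstruction. Moreover, $H(\theta)$ is correct about which of its elements $(B,g)$ are obstructions, because it contains all subsets of $B$ and all sequences from $B$ of length at most $\kappa$. By elementarity, $M$ contains an obstruction $(B,g)$.

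Let $M'=M\cap B$. As $B,g\in M$, we know that $M'\prec B$ and that $M'$ is closed under $g$. It is closed under ${<}\alpha$-sequences because $M$ and $B$ are. Finally, $M'$ has the same subsets of $\kappa$ as $M$, so any good filter for $M$ is good for $M'$, by Observation \ref{basic}(1) and (2). Hence $M'$ is an $\alpha$-witness, and $(B,g)$ is not an obstruction after all.
\end{proof}

\begin{theorem}\label{characterization}
For regular cardinals $\alpha\le\kappa$ with $\kappa$ uncountable, the following are equivalent.
\begin{enuma}
\item $\kappa$ is $\alpha$-Ramsey.
\item For some $\theta>2^\kappa$, there is an $\alpha$-witness $M\prec H(\theta)$.
\item For all $\theta$ and all $f\colon H(\theta)\to H(\theta)$, some $\alpha$-witness $M\prec H(\theta)$ is closed under $f$.
\item $\kappa^{<\kappa}=\kappa$, and for all $\theta$, the challenger has no winning strategy in $\wfG^\theta_\alpha(\kappa)$.
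\item $\kappa^{<\kappa}=\kappa$, and for some $\theta$, with $\theta>2^\kappa$ if $\alpha=\omega$, the challenger has no winning strategy in $\wfG^\theta_\alpha(\kappa)$.
\end{enuma}
If $\alpha>\omega$, then $\wfG^\theta_\alpha(\kappa)$ may be replaced by $G^\theta_\alpha(\kappa)$.
\end{theorem}
\begin{proof}
Lemma \ref{reflection} shows that (b) implies (c). Assume (c). Then $\kappa^{<\kappa}=\kappa$ by Lemma \ref{embeddings}(2). The values of a strategy $\sigma$ for the challenger in $\wfG^\theta_\alpha(\kappa)$ are subsets of $H(\theta)$ of size $\kappa$, hence elements of $H(\theta)$. Apply (c) to a function that agrees with $\sigma$ on $H(\theta)\cap\dom(\sigma)$. By Lemma \ref{play}, $\sigma$ is not winning, so (d) holds. Trivially (d) implies (e), and (e) implies (b) by Lemma \ref{union}. Finally, (c) for constant functions implies (a), and (a) implies (b).
\end{proof}

This contains the theorem of Holy and Schlicht in all its forms. The conditions listed in \cite[Theorem 5.5]{HS18} ask for witnesses that contain a given subset of $\kappa$, a given element of $H(\theta)$, or just $\emptyset$, either for arbitrarily large $\theta$ or for one $\theta>2^\kappa$. Each of them follows from (c) and implies (b). The equivalence of (a) and (d) is \cite[Theorem 5.6]{HS18} for $\alpha>\omega$, and \cite[Corollary 5.8]{HS18} for $\alpha=\omega$. Item (e) shows that for $\alpha>\omega$, the $\alpha$-filter property can be tested at any one $\theta$.

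\section{Strictness of the hierarchy}\label{strict}

For completeness, we deduce that the hierarchy is strict. The argument is that of \cite{HS18}, with Theorem \ref{characterization}(b) supplying the last step. As in that paper, for singular $\gamma$ we take ``$\gamma$-Ramsey'' to mean the $\gamma$-filter property. The proof works equally for its well-founded version.

\begin{theorem}[{\cite[Theorem 5.10]{HS18}}]
Let $\gamma<\delta\le\kappa$ be infinite cardinals, and let $\kappa$ be $\delta$-Ramsey. Then $V_\kappa$ satisfies that there are arbitrarily large $\gamma$-Ramsey cardinals. For regular $\gamma$, these cardinals are $\gamma$-Ramsey in $V$.
\end{theorem}
\begin{proof}
Let $\alpha=\gamma^+$. Then $\kappa$ is $\alpha$-Ramsey. This is clear if $\delta$ is regular. Otherwise it follows from Theorem \ref{characterization}(e), since a failure of normality after $\alpha$ rounds persists to the end of a longer run.

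Take an $\alpha$-witness $M\prec H(\kappa^+)$ with a good filter $U$ and ultrapower map $j\colon M\to N$. As $\kappa$ is inaccessible, $V_\kappa\in M$, and $W=j(V_\kappa)$ is a transitive model of $\ZFC$ with $V_\kappa\prec W$. The ultrapower $N$ inherits closure under ${<}\alpha$-sequences from $M$, and so does its rank initial segment $W$. Since $W$ has the same subsets of $\kappa$ as $M$, Observation \ref{basic} shows that $U$ is good for $W$.

Let $\sigma\in W$ be a strategy for the challenger in one of the games $\wfG^\theta_\gamma(\kappa)$ of $W$, and let the judge play $U\cap M_\beta$ against it. As in Lemma \ref{play}, all moves are in $W$, and she wins. Since $\gamma<\alpha$, the whole run is in $W$. So $\kappa$ has the well-founded $\gamma$-filter property in $W$, and hence arbitrarily large cardinals have this property in $V_\kappa$. If $\gamma$ is regular, they satisfy Theorem \ref{characterization}(b) in $V_\kappa$, and therefore in $V$.
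\end{proof}

\section{Absoluteness to $L$}\label{L}

The proof of the next result in \cite[Section 7]{HS18} distinguishes whether $0^\sharp$ exists. It uses Silver indiscernibles in one case, and Kunen's theorem on successors of weakly compact cardinals in the other. Neither is needed below, and by Theorem \ref{characterization} we only have to find one witness in $L$. We keep the appeal to absoluteness of well-foundedness, which comes from Gitman and Welch \cite{GW11}, and Kunen's way of computing a restriction of $j$ from an enumeration of its domain.

\begin{theorem}[{\cite[Theorem 7.4]{HS18}}]
If $\kappa$ is $\omega$-Ramsey, then it is $\omega$-Ramsey in $L$.
\end{theorem}
\begin{proof}
Let $B=H(\kappa^{++})^L$. Take a large $\theta$, a weak $\kappa$-model $M\prec H(\theta)$ with $B\in M$, and a $\kappa$-powerset preserving embedding $j\colon M\to N$. Since $H(\theta)\cap L=L^{H(\theta)}$ and $L^N\subseteq L$, the map $j$ sends $M\cap L$ into $L$.

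Working in $L$, let $\mathcal X$ be the set of weak $\kappa$-models $X\prec B$, and let $P$ be the set of elementary embeddings $h\colon X\to j(B)$ with $X\in\mathcal X$ and critical point $\kappa$. For $h,h'\in P$, let $h'\lhd h$ mean that $h\subseteq h'$ and $U_h\in\dom(h')$.

We claim that $\lhd$ is ill-founded in $V$. By elementarity, $\mathcal X\cap M\neq\emptyset$. Given $X\in\mathcal X\cap M$, pick a bijection $e\colon\kappa\to X$ in $M\cap L$. Then
\[h=j\upharpoonright X=\{\langle e(\xi),j(e)(\xi)\rangle\mid\xi<\kappa\}\in L,\]
so $h\in P$. The set $U_h=U_j\cap X$ lies in $H(\kappa^+)^L\subseteq B$, and it lies in $M$ by weak amenability. By elementarity again, some $X'\in\mathcal X\cap M$ includes $X\cup\{U_h\}$. Then $j\upharpoonright X'\lhd j\upharpoonright X$, and repeating this step proves the claim.

By absoluteness of well-foundedness, $L$ contains a $\lhd$-descending sequence of embeddings $h_n\colon X_n\to j(B)$. Work in $L$, and let $h\colon X\to j(B)$ be its union. Then $X\prec B$ is a weak $\kappa$-model and $h$ is elementary. By Lemma \ref{embeddings}(1), $U_h$ is $X$-normal with a well-founded ultrapower. Any $A\in X$ of size at most $\kappa$ is an element and a subset of some $X_n$, so $U_h\cap A=U_{h_n}\cap A\in X_{n+1}$. Thus $X\prec H((2^\kappa)^+)$ is an $\omega$-witness, and Theorem \ref{characterization}(b) applies.
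\end{proof}

\section{Final remarks}\label{final}

The bound $\theta>2^\kappa$ in Theorem \ref{characterization}(b) cannot be weakened to $\theta>\kappa$. The least of Gitman's super Ramsey cardinals $\kappa$ has a $\kappa$-witness $M\prec H(\kappa^+)$ by definition, but is not $\kappa$-Ramsey by \cite[Proposition 5.2]{HS18}.

For $\alpha=\omega$, conditions (b) and (e) go beyond \cite{HS18}, and we have not found a proof of their sufficiency elsewhere. The game characterization is quoted in \cite[Section 2]{GS23} for any single $\theta>\kappa$ even when $\alpha=\omega$, with a reference to \cite[Lemma 3.3]{HS18}. That lemma only concerns the games without the well-foundedness requirement, and \cite[Section 2]{NW19} accordingly states independence of $\theta$ only for lengths that do not have cofinality $\omega$.

Finally, if $\theta>2^\kappa$, then the second paragraph of the proof of Lemma \ref{union}, with $N_\beta=M_\beta$, applies to any run of $\wfG^\theta_\alpha(\kappa)$ that the judge wins. So if the challenger has a winning strategy in this game, then he wins every run, however he plays.

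\end{document}
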